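\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\bz}{\hat{0}}
\newcommand{\bo}{\hat{1}}
\newcommand{\rH}{\tilde{H}}
\newcommand{\normalin}{\mathrel{\triangleleft}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Longest chains of subgroups detect solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simplicial complex generated by the longest chains of
subgroups of a finite group. We show that the group is solvable if and
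only if this complex satisfies Serre's condition $(S_{3})$, and also if
and only if the complex is partitionable. The condition $(S_{2})$ does not
suffice.

The proof uses neither a classification of simple groups nor the Odd Order
Theorem. In particular, we obtain a classification-free proof that a group
with sequentially Cohen-Macaulay subgroup lattice is solvable. This solves
a problem stated by Schweig and Woodroofe.

We then make the characterization quantitative. Each nonabelian
composition factor contributes at least one to the Cohen-Macaulay defect
of the complex, and forces the homology of the whole subgroup lattice to
vanish in one more of its top dimensions. Both bounds are sharp, for every
number of factors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Whether a finite group $G$ is solvable can be read from the topology of
its subgroup lattice $L(G)$. Shareshian \cite{Sh} proved that $G$ is
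solvable exactly when the order complex $\Delta L(G)$ is shellable. His
argument gives the same result with ``sequentially Cohen-Macaulay'' in
place of ``shellable''; see Reiner and Stamate \cite[Theorem 7.3]{RS}.

One direction of this theorem is well understood. There are now several
ways to shell the subgroup lattice of a solvable group \cite{Sh,W08,SW},
and Schweig and Woodroofe \cite{SW} have placed these lattices in the large
class of comodernistic lattices. The other direction has rested on
Thompson's classification of the minimal simple groups \cite{Th}, and
hence on the Odd Order Theorem: one goes through Thompson's list, and finds
an obstruction for each group. In \cite[Section 1.3]{SW}, it is stated as
an open problem to deduce solvability from the sequentially Cohen-Macaulay
property without using a classification.

In this paper we solve that problem. We find a single obstruction that is
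present in every nonsolvable group. Since the obstruction involves only the
longest chains of subgroups, and only homology in degrees $0$ and $1$, we
obtain solvability from much weaker hypotheses than were previously known
to suffice.

Throughout, groups, lattices and complexes are assumed to be finite.
Homology is taken over a fixed, arbitrary field $\ff$.

\subsection{The long-chain complex}

We will work with the following part of the subgroup lattice.

\begin{defn}
The \emph{length} $\ell(G)$ of a group $G$ is the greatest $n$ for which
there is a chain of subgroups
$1=H_{0}\subsetneq H_{1}\subsetneq\dots\subsetneq H_{n}=G$. For $G\neq1$,
the \emph{long-chain complex} $\Lambda(G)$ is the simplicial complex whose
facets are the sets $\{H_{1},\dots,H_{n-1}\}$ arising from such chains with
$n=\ell(G)$.
\end{defn}

Thus, $\Lambda(G)$ is the top-dimensional pure skeleton of $\Delta L(G)$.
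For example, $\Lambda(A_{5})$ is a disjoint union of five $2$-dimensional
cones, one for each subgroup isomorphic to $A_{4}$.

A pure complex satisfies \emph{Serre's condition} $(S_{3})$ if every link
of dimension at least $1$ is connected, and every link of dimension at
least $2$ has vanishing first homology. Here the complex itself counts as
the link of the empty face. We can now state our main result.

\begin{thm}\label{thm:main}
For a nontrivial group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is solvable.
\item $\Lambda(G)$ is shellable.
\item $\Lambda(G)$ is Cohen-Macaulay.
\item $\Lambda(G)$ satisfies $(S_{3})$.
\item $\Lambda(G)$ is partitionable.
\end{enumerate}
\end{thm}

That (1) implies the other conditions follows from \cite{Sh}. Our
contribution lies in the converses. The deepest group theory that they
require is Galois' theorem on solvable groups of prime degree, and
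Burnside's normal complement theorem. We therefore have a
classification-free proof of Shareshian's theorem.

\begin{cor}\label{cor:shareshian}
If $L(G)$ is shellable, or more generally sequentially Cohen-Macaulay,
then $G$ is solvable.
\end{cor}

The idea of the proof is simple. A minimal counterexample $G$ is a simple
group, and acts on the graph formed by the top two levels of $\Lambda(G)$.
Under condition (4) this graph is connected, and its cycles are generated
by those lying over a single subgroup from the third level. By looking at
the largest prime that occurs as a non-normal index, we show that a cycle
of the latter kind produces a normal subgroup of $G$. So the graph is a
tree, and the center of the tree gives a normal subgroup after all.

\subsection{Counting nonabelian composition factors}

Let $a(G)$ be the number of nonabelian composition factors of $G$, counted
with multiplicity, and let $R(G)$ be the largest solvable normal subgroup
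of $G$. The failure of $\Lambda(G)$ to be Cohen-Macaulay is measured by the
\emph{defect} of its Stanley-Reisner ring,
\[
\delta(G)=\dim\ff[\Lambda(G)]-\depth\ff[\Lambda(G)].
\]
We put $\delta(1)=0$. Theorem~\ref{thm:main} says that $\delta(G)=0$ if and
only if $a(G)=0$. More is true.

\begin{thm}\label{thm:defect}
For every group $G$, we have
\[
\delta(G)=\delta(G/R(G))\geq a(G).
\]
Moreover, $\delta(G_{1}\times G_{2})=\delta(G_{1})+\delta(G_{2})$ for all
groups $G_{1}$ and $G_{2}$.
\end{thm}

The space $\Lambda(G)$ consists of the points of $\Delta L(G)$ at which the
local dimension is greatest, and depth is a topological invariant
\cite{Mu}. Hence $\delta(G)$ depends only on the homeomorphism type of
$\Delta L(G)$.

The same method gives information about the homology of the whole complex
$\Delta L(G)$, which has dimension $\ell(G)-2$.

\begin{thm}\label{thm:vanish}
If $G$ is a nontrivial group, then $\rH_{i}(\Delta L(G))=0$ for all
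$i>\ell(G)-2-a(G)$. In particular, if $\Delta L(G)$ has nonzero homology in
its top dimension, then $G$ is solvable.
\end{thm}

All three theorems are sharp. We will see in Example~\ref{exa:13} that
$\Lambda(\PSL_{2}(13))$ satisfies $(S_{2})$, so that the condition on first
homology cannot be dropped from Theorem~\ref{thm:main}(4). The direct
powers of $\PSL_{2}(13)$ attain the bound in Theorem~\ref{thm:defect}, and
those of $A_{5}$ attain the bound in Theorem~\ref{thm:vanish}.

\subsection{Further remarks on earlier work}

The usual reduction to minimal simple groups is not available for
Theorem~\ref{thm:main}, even if one is willing to use \cite{Th}.
Shellability of $L(G)$ passes to every subgroup, but a hypothesis on
$\Lambda(G)$ passes directly only to subgroups lying on a longest chain. For
instance, the maximal subgroups of $\PSL_{2}(16)$ are $2^{4}{:}15$,
$A_{5}$, $D_{30}$ and $D_{34}$ \cite{Atlas}, of lengths $6$, $4$, $3$ and
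$2$. Every vertex of its long-chain complex is thus solvable, although the
group is not minimal simple.

Top-dimensional pure skeleta have been used as obstructions before. One
appears in the case analysis of \cite{Sh,RS}. Woodroofe \cite{W07} used
another in his classification-free description of the groups with shellable
coset lattice. In that setting, a theorem of Doerk on minimal
non-supersolvable groups rules out simple groups at the start.

Woodroofe \cite{W12} has also characterized solvability by comparing the
depth of $\Delta L(G)$ with the length of a chief series. That result
concerns the low-dimensional skeleta and the shortest maximal chains, and
there it is the nonsolvable groups that have the greater depth. The closest
precedent that we know for Theorem~\ref{thm:vanish} is the work of Kramarev
and Lokutsievskiy \cite{KL}, who bound the homological dimension of
$\Delta L(G)$ recursively, in terms of the homology of the subgroup
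lattices of proper subgroups.

\subsection{Organization}

Section~\ref{sec:prelim} collects the background that we need. We prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:shareshian} in
Section~\ref{sec:main}. In Section~\ref{sec:defect} we prove
Theorem~\ref{thm:defect}, and work out the example of $\PSL_{2}(13)$.
Section~\ref{sec:vanish} contains the proof of Theorem~\ref{thm:vanish}.

\section{Preliminaries}\label{sec:prelim}

Apart from the notation for longest chains, the material in this section is
standard. General references are \cite{St,Wa} for the combinatorics, and
\cite{Hu} for the group theory.

\subsection{Lattices and longest chains}

Let $P$ be a poset with least element $\bz$ and greatest element
$\bo\neq\bz$. The \emph{order complex} $\Delta P$ has as its faces the
chains of $P\setminus\{\bz,\bo\}$. If $P$ has two elements, then
$\Delta P=\{\emptyset\}$. This complex has dimension $-1$, and
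$\rH_{-1}(\{\emptyset\})=\ff$.

Let $L$ be a lattice of \emph{height} $n$, meaning that its longest chains
have length $n$. Let $L^{\sharp}$ be the set of elements that lie on some
longest chain. We write $x\preceq y$ if $x\leq y$ and some longest chain
contains both $x$ and $y$.

The part of a longest chain between two of its elements $x\leq y$ is a
longest chain of $[x,y]$, and may be exchanged for any other longest chain
of $[x,y]$. It follows that $\preceq$ is a partial order on $L^{\sharp}$,
that the chains of $L^{\sharp}$ are exactly the subsets of longest chains
of $L$, and that the interval between $x\preceq y$ in $L^{\sharp}$ is
$[x,y]^{\sharp}$. The \emph{corank} of $x\in L^{\sharp}$ is the height of
$[x,\bo]$.

We put $\Lambda(L)=\Delta L^{\sharp}$, a pure complex of dimension $n-2$,
and abbreviate $\Lambda([x,y])$ to $\Lambda(x,y)$. Thus
$\Lambda(G)=\Lambda(L(G))$. If
$\bz=x_{0}\prec x_{1}\prec\dots\prec x_{s}=\bo$, then the link of the
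corresponding face of $\Lambda(L)$ is the join
\begin{equation}\label{eq:link}
\lk\{x_{1},\dots,x_{s-1}\}
=\Lambda(x_{0},x_{1})*\Lambda(x_{1},x_{2})*\dots*\Lambda(x_{s-1},x_{s}).
\end{equation}
Taking all steps but one to be cover relations of $L^{\sharp}$, we see that
$\Lambda(x,y)$ is a link in $\Lambda(L)$ whenever $x\prec y$.

\subsection{Simplicial complexes}\label{subsec:complexes}

A pure complex $\Delta$ satisfies $(S_{r})$ if for each face $\sigma$,
including the empty face,
\[
\rH_{i}(\lk\sigma)=0\quad\text{whenever }i<\min\{r-1,\dim\lk\sigma\}.
\]
For $r\geq2$ this is equivalent to Serre's condition on $\ff[\Delta]$; see
\cite{MT}. A pure complex is \emph{Cohen-Macaulay} if it satisfies
$(S_{r})$ for all $r$. More precisely, Hochster's formula
\cite[Theorem II.4.1]{St} gives for pure $\Delta$ that
\begin{equation}\label{eq:hochster}
\dim\ff[\Delta]-\depth\ff[\Delta]
=\max\{\dim\lk\sigma-i\,:\,\sigma\in\Delta,\ \rH_{i}(\lk\sigma)\neq0\}.
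\end{equation}

A pure complex is \emph{partitionable} if its set of faces, including
$\emptyset$, is a disjoint union of intervals
$[\rho(F),F]=\{\tau:\rho(F)\subseteq\tau\subseteq F\}$, one for each facet
$F$. Partitionability neither implies nor is implied by the Cohen-Macaulay
property \cite{DGKM}.

Both $(S_{r})$ and partitionability pass to links. For $(S_{r})$ this is
clear from the definition. For partitionability, the faces containing
$\sigma$ are partitioned by the intervals $[\rho(F)\cup\sigma,F]$ with
$F\supseteq\sigma$.

The \emph{pure $i$-skeleton} of a complex is the subcomplex generated by
its $i$-dimensional faces. A complex is \emph{sequentially Cohen-Macaulay}
if all of its pure skeleta are Cohen-Macaulay \cite{Du}. We need only two
facts about shellability. A pure shellable complex is Cohen-Macaulay and
partitionable \cite[Section III.2]{St}, and every pure skeleton of a
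shellable complex is shellable \cite[Theorem 2.9]{BW}.

\subsection{Left-modularity}

An element $m$ of a lattice $L$ is \emph{left-modular} if
$(x\vee m)\wedge y=x\vee(m\wedge y)$ whenever $x<y$. A \emph{complement} to
$m$ is an element $c$ with $c\wedge m=\bz$ and $c\vee m=\bo$.

\begin{lem}[{\cite{Liu,LS}; see also \cite[Section 2.6]{SW}}]\label{lem:lm}
Let $m$ be left-modular in $L$, and let $x<y$.
\begin{enumerate}
\item At least one of $x\wedge m<y\wedge m$ and $x\vee m<y\vee m$ holds.
\item The element $x\vee(m\wedge y)$ is left-modular in $[x,y]$.
\end{enumerate}
\end{lem}

By part (1), the complements to a left-modular element $m$ form an
antichain. If also $\bz<m<\bo$, then the Homotopy Complementation Formula
of Bj\"orner and Walker \cite{BWk} gives
\begin{equation}\label{eq:hcf}
\Delta L\simeq\bigvee_{c}\Sigma\bigl(\Delta[\bz,c]*\Delta[c,\bo]\bigr).
\end{equation}
Here $c$ runs over the complements to $m$, the symbol $\Sigma$ denotes
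suspension, and an empty wedge is a point.

\subsection{Group theory}

For a prime $p$, we write $O^{p'}(H)$ for the subgroup of $H$ generated by
its elements of $p$-power order. It is characteristic in $H$, and is
nontrivial if $p$ divides $|H|$. If $C\normalin H$ has index prime to $p$,
then $O^{p'}(C)=O^{p'}(H)$.

Galois' theorem \cite[Section II.3]{Hu} identifies a solvable transitive
permutation group of prime degree $q$ with a group of affine maps
$x\mapsto ax+b$ of $\mathbb{Z}/q\mathbb{Z}$. An intransitive subgroup
contains no nontrivial translation, and so embeds in
$(\mathbb{Z}/q\mathbb{Z})^{\times}$. We will use the theorem in the
following form.

\begin{lem}\label{lem:galois}
In a solvable transitive permutation group of prime degree $q$, every
intransitive subgroup is cyclic of order dividing $q-1$.
\end{lem}

Burnside's theorem \cite[Section IV.2]{Hu} says that if a Sylow
$p$-subgroup of $G$ is central in its normalizer, then $G$ has a normal
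$p$-complement. We need it only for the next well-known fact.

\begin{lem}\label{lem:four}
A nonabelian simple group $G$ has $\ell(G)\geq4$.
\end{lem}

\begin{proof}
Let $p$ be the least prime dividing $|G|$, and let $S\subsetneq G$ be a
Sylow $p$-subgroup. If $|S|=p$, then $|N_{G}(S):C_{G}(S)|$ divides both
$p-1$ and $|G|$, so is $1$. If $|S|>p$ and $\ell(G)\leq3$, then $S$ has
order $p^{2}$ and is maximal in $G$, so that $N_{G}(S)=S$ is abelian. Either
case contradicts Burnside's theorem.
\end{proof}

Finally, the Dedekind identity and the isomorphism theorems give the
following.

\begin{lem}\label{lem:intervals}
If $N\normalin G$, then $N$ is left-modular in $L(G)$. Moreover, the
following hold for subgroups $H\subseteq K$ of $G$.
\begin{enumerate}
\item If $K\cap N\subseteq H$, then $X\mapsto XN/N$ is an isomorphism from
$[H,K]$ to $[HN/N,KN/N]$.
\item If $K=H(K\cap N)$, then $HN=KN$, and $X\mapsto X\cap N$ is an
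isomorphism from $[H,K]$ to the lattice of $H$-invariant subgroups between
$H\cap N$ and $K\cap N$. Its inverse is $Y\mapsto HY$.
\end{enumerate}
\end{lem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Normal subgroups and longest chains}

We first check that passing from $L(G)$ to $L(G)^{\sharp}$ does not lose
the normal subgroups. The later assertions of the lemma will be needed in
Section~\ref{sec:defect}.

\begin{lem}\label{lem:sharp}
Let $m$ be a left-modular element of a lattice $L$. Then $m\in L^{\sharp}$.
The map $x\mapsto x\vee m$ is an order-preserving map from $L^{\sharp}$ to
itself, and $x\preceq x\vee m\succeq m$ for all $x\in L^{\sharp}$.
\end{lem}

\begin{proof}
Let $\bz=x_{0}<\dots<x_{n}=\bo$ be a longest chain. By
Lemma~\ref{lem:lm}(1), at least $n$ of the inequalities in
\[
\bz=x_{0}\wedge m\leq\dots\leq x_{n}\wedge m=m
=x_{0}\vee m\leq\dots\leq x_{n}\vee m=\bo
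\]
are strict, so these elements also form a longest chain. Hence
$m\preceq x_{i}\vee m\preceq x_{j}\vee m$ for $i\leq j$. This proves
everything but the relation $x\preceq x\vee m$. For that, notice that
$x\vee m$ is left-modular in $[x,\bo]$ by Lemma~\ref{lem:lm}(2), and so
lies on a longest chain of $[x,\bo]$ by what we have just shown.
\end{proof}

In particular we have the familiar identity $\ell(G)=\ell(N)+\ell(G/N)$ for
$N\normalin G$; see \cite{CST}. The length of a solvable group is therefore
the number of prime factors of its order, counted with multiplicity. Thus:

\begin{cor}\label{cor:prime}
Each step in a longest chain of subgroups of a solvable group has prime
index.
\end{cor}

\subsection{Cycles of subgroups of prime index}

We come to the main group-theoretic step. We will trap a subgroup
$O^{p'}(H)$ in the kernels of two permutation actions. This device is
classical in the study of point stabilizers of primitive groups
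\cite[Section 18]{Wi} and of amalgams (see \cite{Fan} for amalgams of prime
index). In those settings it restricts the primes dividing $|H|$. Our
observation is that the restriction cannot be met all the way around a
cycle.

\begin{lem}\label{lem:diamond}
Let $H$ and $J$ be subgroups of prime index in a solvable group $M$, and let
$K=H\cap J$. Suppose that $p=|H:K|$ and $q=|J:K|$ are prime, and that $K$
is not normal in $H$. If either $q\leq p$ or $K\normalin J$, then
$O^{p'}(H)\normalin M$.
\end{lem}

\begin{proof}
Consider the action of $H$ on the cosets of $J$ in $M$. Its kernel is
contained in $H\cap J=K$. If the action were intransitive, then $H$ would
be cyclic modulo this kernel by Lemma~\ref{lem:galois}, and $K$ would be
normal in $H$. So the action is transitive. It follows that $M=HJ$, and that
$|M:H|=|J:K|=q$.

Let $C$ be the kernel of the action of $M$ on the cosets of $H$. We claim
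that $p$ does not divide $|H:C|$. There are two cases.

\emph{Case} 1: $q\leq p$. By Lemma~\ref{lem:galois}, the index $|H:C|$
divides $q-1$, which is less than $p$.

\emph{Case} 2: $K\normalin J$. As $M=HJ$, each conjugate of $H$ in $M$ has
the form $H^{j}$ with $j\in J$, and so contains $K^{j}=K$. Thus
$K\subseteq C\subseteq H$. But $K$ is maximal in $H$, and $K\neq C$ since
$K$ is not normal in $H$. Hence $C=H$.

This proves the claim. Now $O^{p'}(H)=O^{p'}(C)$ is characteristic in the
normal subgroup $C$ of $M$.
\end{proof}

\begin{prop}\label{prop:cycle}
Let $K$ be a nontrivial subgroup of a group $G$, and let $t\geq2$. Suppose
that there are distinct subgroups $H_{1},\dots,H_{t}$ and distinct solvable
maximal subgroups $M_{1},\dots,M_{t}$ of $G$ such that, with indices read
modulo $t$,
\begin{enumerate}
\item $K$ is a subgroup of prime index in each $H_{i}$, and
\item $H_{i}$ and $H_{i+1}$ are subgroups of prime index in $M_{i}$.
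\end{enumerate}
Then $G$ is not simple.
\end{prop}

\begin{proof}
Since $H_{i}$ and $H_{i+1}$ are distinct maximal subgroups of $M_{i}$, they
generate $M_{i}$. Since $K$ is maximal in both, they intersect in $K$.
Similarly, $M_{i-1}$ and $M_{i}$ generate $G$.

If $K$ is normal in every $H_{i}$, then $K$ is normal in $G$, and we are
done. Otherwise, among the indices $i$ for which $K$ is not normal in
$H_{i}$, choose one making $p=|H_{i}:K|$ as large as possible. For
$j=i\pm1$, we then have either $|H_{j}:K|\leq p$ or $K\normalin H_{j}$. By
Lemma~\ref{lem:diamond}, the subgroup $O^{p'}(H_{i})$ is normal in both
$M_{i-1}$ and $M_{i}$, hence in $G$. It is proper, and it is nontrivial as
$p$ divides $|H_{i}|$.
\end{proof}

\subsection{A fixed point theorem}

The topological step holds for arbitrary lattices. If $x\in L^{\sharp}$ has
corank $3$, then $\Lambda(x,\bo)$ is a bipartite graph.

\begin{prop}\label{prop:fixed}
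Let $L$ be a lattice of height $n\geq4$, such that $\Lambda(x,\bo)$ is a
forest for every $x\in L^{\sharp}$ of corank $3$. If $\Lambda(L)$ either
satisfies $(S_{3})$ or is partitionable, then some element of
$L\setminus\{\bz,\bo\}$ is fixed by every automorphism of $L$.
\end{prop}

\begin{proof}
For $2\leq j\leq n-1$, let $Y_{j}$ be the subcomplex of $\Lambda(L)$
induced on the vertices of corank at most $j$. Then $Y_{j}$ is pure of
dimension $j-1$, and $Y_{n-1}=\Lambda(L)$. For $j\geq3$, we obtain $Y_{j}$
from $Y_{j-1}$ by attaching a cone over $\Lambda(x,\bo)$ for each $x$ of
corank $j$.

It suffices to show that exactly one component of the graph $Y_{2}$ is a
tree. Indeed, every automorphism of $L$ then preserves this tree, and so
preserves its center, which is a vertex or an edge. The two ends of an edge
have different coranks, and cannot be exchanged.

\emph{Case} 1: $\Lambda(L)$ satisfies $(S_{3})$. For $3\leq j\leq n-1$, the
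pair $(Y_{j},Y_{j-1})$ gives an exact sequence
\[
\bigoplus_{x}\rH_{i}(\Lambda(x,\bo))\longrightarrow\rH_{i}(Y_{j-1})
\longrightarrow\rH_{i}(Y_{j}),
\]
where $x$ runs over the elements of corank $j$. Each $\Lambda(x,\bo)$ is a
link of dimension $j-2\geq1$, hence is connected. Its first homology
vanishes by $(S_{3})$ if $j\geq4$, and by the forest hypothesis if $j=3$.
Therefore $\rH_{i}(Y_{2})$ injects into $\rH_{i}(\Lambda(L))$ for $i=0,1$.
As $\dim\Lambda(L)\geq2$, the latter groups vanish by $(S_{3})$. So $Y_{2}$
is a tree.

\emph{Case} 2: $\Lambda(L)$ is partitioned into intervals $[\rho(F),F]$.
Write $F_{j}$ for the set of elements of $F$ of corank at most $j$, which
is a facet of $Y_{j}$. The faces of $Y_{j}$ are partitioned by the
intervals $[\rho(F),F_{j}]$ with $\rho(F)\subseteq F_{j}$.

In the partition of $Y_{3}$, an interval contributes $1$ to the reduced
Euler characteristic if it consists of a single triangle, and contributes
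$0$ otherwise. Thus $\chi(Y_{3})\geq1$. Since a nonempty forest has Euler
characteristic at least $1$, we get
\[
1\leq\chi(Y_{3})
=\chi(Y_{2})+\sum_{x}\bigl(1-\chi(\Lambda(x,\bo))\bigr)\leq\chi(Y_{2}),
\]
where $x$ runs over the elements of corank $3$. So some component of
$Y_{2}$ is a tree.

In the partition of $Y_{2}$, exactly one interval $[\emptyset,e]$ contains
the empty face. Every other interval consists of an edge together with at
most one of its ends. A component not containing $e$ therefore has at least
as many edges as vertices, and is not a tree.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
If $G$ is solvable, then $\Delta L(G)$ is shellable by \cite{Sh}, or by
\cite[Theorems 1.2 and 1.7]{SW}. Neither proof of this fact uses a
classification. The implications
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ and $(2)\Rightarrow(5)$ now
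follow from Section~\ref{subsec:complexes}.

For the converses, let $G$ be a nonsolvable group of least order satisfying
(4) or (5). Recall that both conditions pass to links. If $N$ is a proper
nontrivial normal subgroup, then $1\prec N\prec G$ by
Lemma~\ref{lem:sharp}. Hence $\Lambda(N)$ and
$\Lambda(N,G)\cong\Lambda(G/N)$ are links in $\Lambda(G)$. By minimality
$N$ and $G/N$ are solvable, which is impossible. So $G$ is a nonabelian
simple group, and $\ell(G)\geq4$ by Lemma~\ref{lem:four}. In the same way,
each vertex $M$ of $\Lambda(G)$ is solvable, since $\Lambda(M)$ is a link.

Let $K\in L(G)^{\sharp}$ have corank $3$. Then $\ell(K)=\ell(G)-3\geq1$, so
$K\neq1$. An edge of $\Lambda(K,G)$ is a pair $H\subset M$ such that
$K\subset H\subset M\subset G$ is the end of a longest chain. Here $M$ is a
solvable maximal subgroup of $G$, and $|H:K|$ and $|M:H|$ are prime by
Corollary~\ref{cor:prime}. A cycle in $\Lambda(K,G)$ would thus contradict
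Proposition~\ref{prop:cycle}, and so $\Lambda(K,G)$ is a forest.

By Proposition~\ref{prop:fixed}, some proper nontrivial subgroup is fixed
by every automorphism of $L(G)$. In particular it is fixed under
conjugation, contradicting the simplicity of $G$.
\end{proof}

Corollary~\ref{cor:shareshian} follows at once, since $\Lambda(G)$ is one
of the pure skeleta of $\Delta L(G)$.

\section{The Cohen-Macaulay defect}\label{sec:defect}

In this section we prove Theorem~\ref{thm:defect}, and show that it and
Theorem~\ref{thm:main} are sharp.

\subsection{The lower bound}

For $x<y$ in a lattice, let
\[
d(x,y)=\max\{\dim\Lambda(x,y)-i\,:\,\rH_{i}(\Lambda(x,y))\neq0\},
\]
with $d(x,y)=-\infty$ if $\Lambda(x,y)$ is acyclic. When it is finite,
$d(x,y)$ is nonnegative, and it is $0$ if $y$ covers $x$.

For complexes $A$ and $B$ we have $\dim(A*B)=\dim A+\dim B+1$ and
\begin{equation}\label{eq:kunneth}
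\rH_{k+1}(A*B)\cong\bigoplus_{i+j=k}\rH_{i}(A)\otimes\rH_{j}(B).
\end{equation}
Combining this with (\ref{eq:link}) and (\ref{eq:hochster}), we obtain
\begin{equation}\label{eq:delta}
\delta(G)=\max\Bigl\{\sum_{i=1}^{s}d(H_{i-1},H_{i})\,:\,
1=H_{0}\prec H_{1}\prec\dots\prec H_{s}=G\Bigr\}.
\end{equation}
If $N\normalin G$, then by Lemma~\ref{lem:sharp} we may concatenate a chain
of $L(N)^{\sharp}$ with one of $[N,G]^{\sharp}$. Hence
\begin{equation}\label{eq:super}
\delta(G)\geq\delta(N)+\delta(G/N).
\end{equation}
Theorem~\ref{thm:main} gives $\delta(T)\geq1$ for each nonabelian simple
group $T$. Applying (\ref{eq:super}) along a composition series yields
$\delta(G)\geq a(G)$.

\subsection{Complementation for longest chains}

To bound $\delta$ from above, we want a version of (\ref{eq:hcf}) for
$\Lambda(L)$. As $L^{\sharp}$ need not be a sublattice of $L$, we give a
proof. It is an adaptation of the idea of Bj\"orner and Walker \cite{BWk}.

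\begin{lem}\label{lem:hcfsharp}
Let $m$ be left-modular in $L$, with $\bz<m<\bo$. Then
\[
\Lambda(L)\simeq\bigvee_{c}\Sigma\bigl(\Lambda(\bz,c)*\Lambda(c,\bo)\bigr),
\]
where $c$ runs over those complements to $m$ that lie in $L^{\sharp}$.
\end{lem}

\begin{proof}
Let $Q$ consist of the elements of $L^{\sharp}\setminus\{\bz,\bo\}$ that
are not complements to $m$, and let $Q'=\{x\in Q:x\vee m\neq\bo\}$. We
order both sets by $\preceq$, and in this proof identify a poset with the
complex of all of its chains. Comparable order-preserving maps are
homotopic, so the relations $x\preceq x\vee m\succeq m$ from
Lemma~\ref{lem:sharp} show that $Q'$ is contractible.

We claim that $Q'_{y}=\{x\in Q':x\preceq y\}$ is contractible for each
$y\in Q$. If $y\in Q'$, then $Q'_{y}$ is a cone. Otherwise $y\vee m=\bo$,
and so $m'=y\wedge m$ is not $\bz$. By Lemma~\ref{lem:lm}(2), we may apply
Lemma~\ref{lem:sharp} to the element $m'$ of $[\bz,y]$. It gives
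$m'\preceq y$, whence $m'\in Q'_{y}$. Since $(x\vee m')\vee m=x\vee m$, the
order-preserving map $x\mapsto x\vee m'$ sends $Q'_{y}$ to itself. The
relations $x\preceq x\vee m'\succeq m'$ now prove the claim.

By Quillen's Fiber Lemma \cite[Proposition 1.6]{Qu}, the claim implies that
the inclusion $Q'\subseteq Q$ is a homotopy equivalence. So $Q$ is
contractible. The complements to $m$ form an antichain, and hence
$\Lambda(L)$ is obtained from $Q$ by attaching a cone over
$\Lambda(\bz,c)*\Lambda(c,\bo)$ for each complement $c\in L^{\sharp}$.
Collapsing $Q$ to a point gives the result.
\end{proof}

\begin{cor}\label{cor:split}
Suppose that $d(x,y)$ is finite, and that $[x,y]$ has a left-modular
element other than $x$ and $y$. Then there is a
$c\in[x,y]^{\sharp}\setminus\{x,y\}$ with $d(x,y)=d(x,c)+d(c,y)$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:hcfsharp} to $[x,y]$. Each wedge summand has the same
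dimension as $\Lambda(x,y)$. Choose a summand having nonzero homology in
the least possible degree, and use (\ref{eq:kunneth}).
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:defect})]
We have seen that $\delta(G)\geq a(G)$. For the other assertions, choose a
chain attaining the maximum in (\ref{eq:delta}), with as many terms as
possible. Call its intervals $[H,K]=[H_{i-1},H_{i}]$ the \emph{steps}. Each
step makes a finite, nonnegative contribution to the sum. By
Corollary~\ref{cor:split}, no step has a left-modular element other than its
endpoints. In particular, a step that is a modular lattice is a cover
relation, and contributes $0$.

Let $N\normalin G$. By Lemma~\ref{lem:lm}(2), the subgroup $H(K\cap N)$ is
left-modular in the step $[H,K]$, so is equal to $H$ or to $K$. We say that
the step lies \emph{over} $N$ in the first case, and \emph{under} $N$ in
the second. By Lemma~\ref{lem:sharp}, the subgroups $H_{i}N/N$ form a chain
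in $L(G/N)^{\sharp}$. By Lemma~\ref{lem:intervals}, the steps under $N$
collapse in this chain, while the steps over $N$ map isomorphically to its
steps. Hence
\begin{equation}\label{eq:over}
\text{the steps over $N$ contribute at most $\delta(G/N)$ in total.}
\end{equation}

Suppose that $N$ is abelian. By Lemma~\ref{lem:intervals}(2), a step under
$N$ is isomorphic to a sublattice of the modular lattice $L(N)$, and so
contributes $0$. Thus $\delta(G)\leq\delta(G/N)$, and equality holds by
(\ref{eq:super}). Repeating this along the derived series of $R(G)$ gives
$\delta(G)=\delta(G/R(G))$.

Now suppose that $G=G_{1}\times G_{2}$, and let $[H,K]$ be a step lying
under both $G_{1}$ and $G_{2}$. An $H$-invariant subgroup of $K\cap G_{1}$
is centralized by $K\cap G_{2}$, and so is normal in $K=H(K\cap G_{2})$. By
Lemma~\ref{lem:intervals}(2), the step is isomorphic to a sublattice of the
modular lattice of normal subgroups of $K$, and so contributes $0$. Every
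other step lies over $G_{1}$ or over $G_{2}$. By (\ref{eq:over}) we get
$\delta(G)\leq\delta(G_{2})+\delta(G_{1})$, and equality again holds by
(\ref{eq:super}).
\end{proof}

\subsection{A simple group of defect one}

\begin{example}\label{exa:13}
Let $T=\PSL_{2}(13)$. The maximal subgroups of $T$ are isomorphic to
$13{:}6$, $D_{12}$, $A_{4}$ and $D_{14}$, and $T$ has one conjugacy class
of subgroups of each of the orders $2$ and $3$ \cite{Atlas}. Thus
$\ell(T)=4$, and $\Lambda(T)$ has dimension $2$. The maximal subgroups that
are vertices of $\Lambda(T)$ are those of the first three types, and we
call these \emph{long}.

We first check that each vertex link is connected. For a vertex of length
$2$, the link is a join of two nonempty sets. For a long maximal subgroup
$M$, it is the graph $\Lambda(M)$, which is connected by
Theorem~\ref{thm:main}. Any other vertex $K$ has order $2$, $3$ or $13$. If
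$|K|=13$, then the link is a cone with apex $N_{T}(K)$. If $|K|$ is $2$ or
$3$, then $D=N_{T}(K)$ is isomorphic to $D_{12}$. Let $M\succ K$ be a long
maximal subgroup, and notice that $M\not\cong A_{4}$ when $|K|=3$. In each
case $K$ lies in an abelian subgroup $H\subset M$ of order $4$ or $6$. Then
$H\subset D$, and $M,H,D$ is a path in $\Lambda(K,T)$. So this link is
connected too.

Next, let $K$ have order $2$. It is adjacent in $\Lambda(T)$ to a copy of
$D_{12}$ and to a copy of $A_{4}$. Each of these subgroups fixes itself
under conjugation, and so preserves the component of $K$. As they generate
$T$, that component contains all subgroups of order $2$. Every long maximal
subgroup is adjacent to one of the latter, and hence $\Lambda(T)$ is
connected.

We conclude that $\Lambda(T)$ satisfies $(S_{2})$, although $T$ is not
solvable. Connectivity and (\ref{eq:hochster}) also give $\delta(T)\leq1$.
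By Theorem~\ref{thm:defect}, we have $\delta(T^{k})=k=a(T^{k})$ for every
$k$.
\end{example}

We do not know whether $\ell(G/R(G))$ is bounded by a function of
$\delta(G)$.

\section{Homology in the top dimensions}\label{sec:vanish}

We now return to the full subgroup lattice, and prove
Theorem~\ref{thm:vanish}. For a lattice $L$, let
\[
t(L)=2+\max\{i\,:\,\rH_{i}(\Delta L)\neq0\},
\]
with $t(L)=-\infty$ if $\Delta L$ is acyclic. Then $t(L)$ is at most the
height of $L$, with equality exactly when $\Delta L$ has a nonzero cycle of
top dimension. We must show that $t(L(G))\leq\ell(G)-a(G)$.

We will use two standard facts. The first is that cycles restrict to links:
if $z$ is a cycle and $\sigma$ is a face, then the sets $F\setminus\sigma$,
for $F$ in the support of $z$ and containing $\sigma$, form the support of
a reduced cycle in $\lk\sigma$. The second is Scott's lemma
\cite[p.~328]{Sc}, an elementary result on direct products of nonabelian
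simple groups. It says that a subgroup projecting onto every factor is a
direct product of full diagonal subgroups, one for each block of some
partition of the factors.

\begin{lem}\label{lem:power}
Let $N=T_{1}\times\dots\times T_{k}$, where $k\geq2$ and each $T_{i}$ is
isomorphic to the nonabelian simple group $T$. Let a group $C$ act on $N$
by automorphisms, permuting the factors transitively. Then the lattice $I$
of $C$-invariant subgroups of $N$ has $t(I)\leq\ell(N)-k$.
\end{lem}

\begin{proof}
Put $e=\ell(N)-k=k(\ell(T)-1)$. Let $X\in I\setminus\{N\}$, and let $X_{i}$
be the projection of $X$ to $T_{i}$. Since $C$ permutes these projections,
either all of them are proper or none is.

Suppose that none is proper. By transitivity $X$ contains no $T_{i}$, so
each block in Scott's lemma has at least two members. Thus
$\ell(X)\leq k\ell(T)/2<e$, by Lemma~\ref{lem:four}. If instead all are
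proper, then $\ell(X)\leq\sum_{i}\ell(X_{i})\leq e$. So in every case
$\ell(X)\leq e$, and equality requires that
$X=X_{1}\times\dots\times X_{k}$ with each $\ell(X_{i})=\ell(T)-1$. In
particular, $I$ has height at most $e+1$.

Suppose that $t(I)=e+1$. Take a chain in the support of a nonzero cycle of
top dimension, and let $\sigma$ be its first $e-1$ terms. A nonzero reduced
$0$-cycle has at least two vertices in its support. Hence there are
distinct $X,X'\in I\setminus\{N\}$ lying strictly above all of $\sigma$. It
follows that $\ell(X)=\ell(X')=e$, and that $\ell(X\cap X')\geq e-1$. Now
$X$ and $X'$ are the products of their projections, so $X_{i}\neq X_{i}'$
for some $i$, and then for all $i$ by transitivity. Therefore
\[
\ell(X\cap X')=\sum_{i=1}^{k}\ell(X_{i}\cap X_{i}')\leq k(\ell(T)-2)=e-k.
\]
As $k\geq2$, this is a contradiction.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:vanish})]
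We use induction on $|G|$. There is nothing to prove if $a(G)=0$, so assume
that $G$ is not solvable.

\emph{Case} 1: $G$ is simple. Suppose that $\Delta L(G)$ has a nonzero
cycle $z$ of dimension $\ell(G)-2$. The support of $z$ consists of facets
of $\Lambda(G)$. If $M$ is the greatest element of such a facet, then
restricting $z$ to the link of $M$ shows that $t(L(M))=\ell(M)$. By
induction, $M$ is solvable.

Fix a facet in the support, and let $K$ be its element of corank $3$. This
element exists and is nontrivial by Lemma~\ref{lem:four}. Let $\sigma$ be
the part of the facet up to and including $K$. Restricting $z$ to the link
of $\sigma$ gives a nonzero $1$-cycle in $\Lambda(K,G)$. Its support
contains a cycle of that graph, in which every maximal subgroup is
solvable. By Corollary~\ref{cor:prime}, this contradicts
Proposition~\ref{prop:cycle}.

\emph{Case} 2: $G$ has a minimal normal subgroup $N\neq G$. By
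(\ref{eq:hcf}) and (\ref{eq:kunneth}), either $\Delta L(G)$ is acyclic, or
else
\[
t(L(G))=t(L(C))+t([C,G])
\]
for some complement $C\cong G/N$ to $N$. By Lemma~\ref{lem:intervals}(2),
the interval $[C,G]$ is isomorphic to the lattice $I$ of $C$-invariant
subgroups of $N$. Both $\ell$ and $a$ are additive over extensions, so by
induction it suffices to show that $t(I)\leq\ell(N)-a(N)$.

If $N$ is abelian, this holds because $I$ has height at most $\ell(N)$. If
$N$ is nonabelian simple, then by induction $\Delta L(N)$ has no nonzero
cycle of dimension $\ell(N)-2$, and so neither does its subcomplex
$\Delta I$. Otherwise, $N$ is a product of $a(N)\geq2$ isomorphic
nonabelian simple groups. These are permuted transitively by $G=CN$, hence
by $C$, and Lemma~\ref{lem:power} applies.
\end{proof}

Since $\ff$ is arbitrary, Theorem~\ref{thm:vanish} also holds for integral
homology.

\begin{example}
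The group $A_{5}$ has length $4$, and $\Delta L(A_{5})$ is homotopy
equivalent to a bouquet of $60$ circles \cite{Sh,KL}. Thus $t(L(A_{5}))=3$.
In $G=A_{5}^{k}$, the first factor has the product $C$ of the others as a
complement, and $[C,G]\cong L(A_{5})$. By (\ref{eq:hcf}) and induction,
\[
t(L(G))\geq3k=\ell(G)-a(G).
\]
So the bound in Theorem~\ref{thm:vanish} is attained for every $k\geq1$.
\end{example}

\end{document}
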